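\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\ar}{\mathrel{\mathcal R}}
\newcommand{\ars}{\mathrel{\mathcal R^{\ast}}}
\newcommand{\art}{\mathrel{\widetilde{\mathcal R}}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\title{On shortest words in graph products of monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang and Gould proved that a graph product of left abundant monoids is left abundant, and that a graph product of left Fountain monoids is left Fountain. We give one short proof of both theorems, for arbitrary graphs, starting from the defining presentation. The idea is to take a shortest word in a given $\mathcal R^*$-class or $\widetilde{\mathcal R}$-class, with as many idempotent letters as possible: such a word represents a left invertible element followed by an idempotent. The method also answers their question of whether graph products preserve the property that $\widetilde{\mathcal R}$ is a left congruence.
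\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A graph product is built from monoids placed at the vertices of a graph, by forming their free product and then making two of them commute whenever their vertices are joined by an edge. Free products, restricted direct products and trace monoids all arise in this way. The construction goes back to Green \cite{Green} for groups, and was developed for monoids by Veloso da Costa \cite{Costa}. Properties known to pass from the vertex monoids to the product include right cancellativity \cite{FK}, residual finiteness \cite{CGRY} and weak left coherency \cite{YG2}.

Regularity, which asks for an idempotent in every class of Green's relation $\mathcal R$, is not such a property. Asking instead for an idempotent in every class of one of the larger relations $\mathcal R^*$ and $\widetilde{\mathcal R}$ gives, respectively, the \emph{left abundant} and the \emph{left Fountain} monoids. Our purpose is to give a short proof of the main theorem of Yang and Gould \cite[Theorem 5.22]{YG}.

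\bigskip
\noindent{\bf Theorem~\ref{thm:abundant}.} {\em If every vertex monoid of a graph product is left abundant, then so is the graph product.}
\bigskip

A few more lines give their second theorem \cite[Theorem 6.10]{YG}.

\bigskip
\noindent{\bf Theorem~\ref{thm:fountain}.} {\em If every vertex monoid of a graph product is left Fountain, then so is the graph product.}
\bigskip

The proof in \cite{YG} begins with a given element and constructs an idempotent related to it. It develops left Foata normal forms, splits off a maximal left invertible prefix, and then follows letters through unreduced words by means of a theory of $\alpha$-good, $\alpha$-absorbing and $\alpha$-amenable words. The Fountain case needs in addition the classification of idempotents from \cite{Costa}, and an induction on the length of an idempotent. Alqahtani, Yang and Gould \cite{AYG} later gave a simpler argument for graph products of \emph{semigroups}. There letters cannot cancel, so the main difficulty of the monoid case is absent.

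We use none of this machinery. Instead we choose a shortest word representing \emph{any} element of a given class, with as many idempotent letters as possible. Call a letter \emph{final} if it can be commuted to the end of the word. A letter that is not final must be left invertible, since otherwise the word could be cut short. A final letter must be idempotent, since otherwise it could be exchanged for one that is. So the word represents $ae$, where $a'a=1$ for some $a'$ and $e^2=e$, and the class contains the idempotent $aea'$.

Several ingredients come from earlier work, although we prove everything we use. The normal form theorem is due to Green and Veloso da Costa. The factorisation at a vertex in Corollary~\ref{cor:free} is that of Fountain and Kambites \cite[Proposition 1.3 and Lemma 1.4]{FK}, and we apply it to $\mathcal R^*$ just as they apply it to cancellativity. Lemma~\ref{lem:cut} is the case of \cite[Proposition 4.5(1)]{YG} in which the first Foata block is a single letter, and the idempotents found in \cite{YG} also have the shape $aea'$. What we add is the extremal argument, which makes these statements about single letters sufficient, and Lemma~\ref{lem:tilde}, which handles an arbitrary idempotent of the graph product without any description of it.

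Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:nf} proves the standard facts about reduced words. Section~\ref{sec:short} examines shortest words, and the two theorems follow in Sections~\ref{sec:abundant} and~\ref{sec:fountain}. In Section~\ref{sec:app}, which plays no part in those proofs, we answer \cite[Question 7.8]{YG}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graph products of monoids}
Let $\Gamma=(V,E)$ be a simple undirected graph without loops, finite or infinite. Let $M_\alpha$ $(\alpha\in V)$ be disjoint monoids, the \emph{vertex monoids}, with identities $1_\alpha$. The elements of $X=\bigcup_{\alpha\in V}M_\alpha$ are \emph{letters}. Letters $x\in M_\alpha$ and $y\in M_\beta$ are \emph{independent} if $(\alpha,\beta)\in E$; in particular, letters of the same vertex monoid are never independent. A letter is called idempotent, or left invertible, if it is so in its vertex monoid.

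In the free monoid $X^*$ we write $\circ$ for concatenation, $\epsilon$ for the empty word and $|w|$ for the length of $w$. Thus for $x,y\in M_\alpha$ the word $x\circ y$ has two letters, whereas $xy$ is a single letter.

\begin{defn}
The \emph{graph product} $G$ is the monoid generated by $X$ subject to
\[
1_\alpha=\epsilon,\qquad x\circ y=xy\quad(x,y\in M_\alpha),\qquad x\circ y=y\circ x\quad(x,y\text{ independent}),
\]
where $\alpha$ ranges over $V$. The element represented by $w\in X^*$ is denoted by $[w]$.
\end{defn}

\subsection{Abundant and Fountain monoids}
For elements $a,b$ of a monoid $M$ we write
\begin{itemize}
\item $a\ar b$ if $aM=bM$;
\item $a\ars b$ if, for all $p,q\in M$, we have $pa=qa\Leftrightarrow pb=qb$;
\item $a\art b$ if, for all idempotents $f\in M$, we have $fa=a\Leftrightarrow fb=b$.
\end{itemize}
Directly from the definitions, these are equivalences with $\mathcal R\subseteq\mathcal R^*\subseteq\widetilde{\mathcal R}$, and $\mathcal R^*$ is a left congruence: $a\ars b$ implies $ca\ars cb$.

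\begin{defn}
A monoid is \emph{left abundant} if each of its $\mathcal R^*$-classes contains an idempotent, and \emph{left Fountain} if each of its $\widetilde{\mathcal R}$-classes does.
\end{defn}

\section{Reduced words and final letters}\label{sec:nf}

The results of this section are known \cite{Green,Costa,FK}; for Corollary~\ref{cor:free}(ii) see also \cite[Lemma 3.14]{YG}. We include proofs so that the whole argument rests on the presentation alone. By a letter \emph{of a word} we always mean a particular occurrence.

\begin{defn}
A \emph{shuffle} interchanges two consecutive independent letters of a word. We write $v\sim w$ if $w$ is obtained from $v$ by a sequence of shuffles. A letter of a word is \emph{final} if it is independent of every letter to its right.

A word is \emph{reduced} if none of its letters is an identity and, between any two of its letters from the same vertex monoid, there is a letter not independent of them. We let $K_\alpha$ be the set of reduced words having no final letter in $M_\alpha$.
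\end{defn}

\begin{Rem}\label{rem:basic}
(i) A shuffle moves a letter only past a letter independent of it. So shuffles preserve reducedness, and do not change which letters are final.

(ii) The final letters of a word are pairwise independent, so at most one lies in each $M_\alpha$. They can be shuffled to the end of the word, in any order.

(iii) If $x\in M_\alpha\setminus\{1_\alpha\}$, then $u\circ x$ is reduced if and only if $u\in K_\alpha$. Factors of reduced words are reduced.

(iv) A word that is not reduced can be shortened without changing the element it represents: delete an identity, or shuffle together two letters from the same vertex monoid and multiply them.
\end{Rem}

For $u\in X^*$ and $m\in M_\alpha$, let $u\bullet m$ denote $u\circ m$ if $m\ne1_\alpha$, and $u$ if $m=1_\alpha$.

\begin{Lem}\label{lem:split}
Let $\alpha\in V$. A word $w$ is reduced if and only if $w\sim u\bullet m$ for some $u\in K_\alpha$ and $m\in M_\alpha$. The $\sim$-class of $w$ determines both $m$ and the $\sim$-class of $u$.
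\end{Lem}

\begin{proof}
The first statement follows from Remark~\ref{rem:basic}(i)--(iii): shuffle the final letter from $M_\alpha$ to the end, or take $m=1_\alpha$ if there is none. For the second, $m$ is the final letter of $u\bullet m$ from $M_\alpha$ (or $1_\alpha$ if there is none), and $u$ is what remains on deleting it. A shuffle preserves this letter, and changes the remaining word by at most one shuffle.
\end{proof}

\begin{Prop}\label{prop:nf}
Each element of $G$ is represented by a reduced word, which is unique up to shuffles.
\end{Prop}

\begin{proof}
Existence follows from Remark~\ref{rem:basic}(iv). For uniqueness we use van der Waerden's method \cite{vdW}. Let $\Omega$ be the set of reduced words taken up to $\sim$. By Lemma~\ref{lem:split}, each $M_\alpha$ acts on the right of $\Omega$ by
\[
(u\bullet m)\cdot x=u\bullet(mx)\qquad(u\in K_\alpha,\ m,x\in M_\alpha).
\]

Let $(\alpha,\beta)\in E$. Appending a letter of $M_\alpha$ to a word does not affect whether it has a final letter in $M_\beta$, and vice versa. Hence, by two applications of Lemma~\ref{lem:split}, each element of $\Omega$ has the form
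\[
(u\bullet m)\bullet n\sim(u\bullet n)\bullet m\qquad(u\in K_\alpha\cap K_\beta,\ m\in M_\alpha,\ n\in M_\beta),
\]
and for all such $u,m,n$ we have $u\bullet m\in K_\beta$ and $u\bullet n\in K_\alpha$. So $x\in M_\alpha$ acts by replacing $m$ with $mx$, and $y\in M_\beta$ acts by replacing $n$ with $ny$. These operations commute.

All the defining relations are therefore respected, and $G$ acts on $\Omega$. If $w$ is reduced then, by Remark~\ref{rem:basic}(iii) and induction on $|w|$, the element $\epsilon\cdot[w]$ is the $\sim$-class of $w$. Thus $[w]$ determines that class.
\end{proof}

In particular each $M_\alpha$ embeds in $G$, and from now on we regard it as a submonoid. Put $T_\alpha=\{[u]:u\in K_\alpha\}$.

\begin{Cor}\label{cor:free}
{\rm(i)} For each $\alpha\in V$, every element of $G$ can be written in exactly one way as $tm$ with $t\in T_\alpha$ and $m\in M_\alpha$.

{\rm(ii)} If $u\circ v$ and $u'\circ v$ are reduced words and $[u\circ v]=[u'\circ v]$, then $[u]=[u']$.
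\end{Cor}

\begin{proof}
Part (i) combines Lemma~\ref{lem:split} and Proposition~\ref{prop:nf}. For (ii), use (i) and Remark~\ref{rem:basic}(iii) to remove the letters of $v$ one at a time from the right.
\end{proof}

\section{Shortest words in an $\mathcal R^*$-class}\label{sec:short}

In this section the vertex monoids are arbitrary. We first show that a letter with no left inverse shields the letters trapped behind it from multiplication on the left.

\begin{Lem}\label{lem:cut}
Let $x\circ v$ be a reduced word, where the letter $x$ is not left invertible. Suppose that no letter of $v$ is independent of all the letters to its left in $x\circ v$. Then $[x\circ v]\ars x$ in $G$.
\end{Lem}

\begin{proof}
Say $x\in M_\alpha$. Given $p\in G$, write $p=[u]m$ with $u\in K_\alpha$ and $m\in M_\alpha$. Since $mx\neq1_\alpha$, the word $w_p=u\circ mx$ is reduced, and it represents $px$.

The word $w_p\circ v=u\circ mx\circ v$ is also reduced. Indeed, $u\circ mx$ and $mx\circ v$ are reduced, so we need only consider a letter of $u$ and a letter $y$ of $v$ from the same vertex monoid. By hypothesis, some letter to the left of $y$ in $mx\circ v$ is not independent of $y$, and this letter lies between the two.

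Now if $p[x\circ v]=q[x\circ v]$, then $[w_p\circ v]=[w_q\circ v]$, and Corollary~\ref{cor:free}(ii) gives $px=qx$. The converse follows on multiplying by $[v]$.
\end{proof}

For an equivalence $\rho$ on $G$, call a word $w$ \emph{$\rho$-minimal} if no shorter word represents an element of the $\rho$-class of $[w]$. Such a word is reduced, by Remark~\ref{rem:basic}(iv).

\begin{Prop}\label{prop:minimal}
Let $\rho$ be an equivalence on $G$ containing $\mathcal R^*$. Then every letter of a $\rho$-minimal word is left invertible or final.
\end{Prop}

\begin{proof}
Let $w$ be $\rho$-minimal and let $x$ be a letter of $w$ that is not left invertible. Shuffle $w$ so that this letter lies as far to the right as possible, say $w\sim u\circ x\circ v$. A letter of $v$ independent of all the letters to its left in $x\circ v$ could be moved in front of $x$, so there is no such letter. Lemma~\ref{lem:cut} gives $[x\circ v]\ars x$, whence $[w]\ars[u\circ x]$, because $\mathcal R^*$ is a left congruence. Minimality forces $v=\epsilon$, so $x$ is final.
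\end{proof}

\section{Left abundance passes to graph products}\label{sec:abundant}

We state the extremal argument in a form that serves for both theorems.

\begin{Prop}\label{prop:criterion}
Let $\rho$ be an equivalence on $G$ containing $\mathcal R^*$. Suppose that for all $\alpha\in V$, $t\in T_\alpha$ and $x\in M_\alpha$ there is an idempotent $x^+\in M_\alpha$ with $tx\mathrel{\rho}tx^+$. Then every $\rho$-class contains an idempotent.
\end{Prop}

\begin{proof}
Among the shortest words representing elements of a given $\rho$-class, choose $w$ with as many idempotent letters as possible.

Let $x\in M_\alpha$ be a final letter of $w$. As $w$ is reduced, $w\sim u\circ x$ with $u\in K_\alpha$. By hypothesis there is an idempotent letter $x^+$ with $[u\circ x^+]\mathrel{\rho}[w]$. The word $u\circ x^+$ has the same length as $w$, so it cannot have more idempotent letters. Hence $x$ is idempotent.

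Shuffling the final letters to the end, we obtain $[w]=ae$, where $a$ is the product of the letters that are not final and $e$ is the product of those that are. By Proposition~\ref{prop:minimal}, $a$ has a left inverse $a'$ in $G$. As a product of commuting idempotents, $e$ is idempotent. It follows that $f=aea'$ is idempotent. Since $f=[w]a'$ and $[w]=fa$, we have $f\ar[w]$, so $f$ lies in the given $\rho$-class.
\end{proof}

\begin{Thm}\label{thm:abundant}
If every vertex monoid $M_\alpha$ is left abundant, then so is the graph product $G$.
\end{Thm}

\begin{proof}
Let $t\in T_\alpha$ and $x\in M_\alpha$, and choose an idempotent $x^+$ with $x\ars x^+$ in $M_\alpha$. Given $p,q\in G$, write $pt=t_1m_1$ and $qt=t_2m_2$ with $t_i\in T_\alpha$ and $m_i\in M_\alpha$. By Corollary~\ref{cor:free}(i),
\begin{align*}
ptx=qtx&\iff t_1=t_2\text{ and }m_1x=m_2x\\
&\iff t_1=t_2\text{ and }m_1x^+=m_2x^+\iff ptx^+=qtx^+.
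\end{align*}
Thus $tx\ars tx^+$ in $G$, and Proposition~\ref{prop:criterion} applies with $\rho=\mathcal R^*$.
\end{proof}

\section{The left Fountain property passes to graph products}\label{sec:fountain}

To exchange a final letter within an $\widetilde{\mathcal R}$-class we must test against every idempotent of $G$. The point of the next proof is that an idempotent fixing $tx$ can be moved across $t$, and becomes an idempotent of the vertex monoid.

\begin{Lem}\label{lem:tilde}
If $t\in T_\alpha$ and $x\art y$ in $M_\alpha$, then $tx\art ty$ in $G$.
\end{Lem}

\begin{proof}
Let $f\in G$ be an idempotent with $ftx=tx$, and write $ft=t_1m$ with $t_1\in T_\alpha$ and $m\in M_\alpha$. Then $t_1(mx)=tx$, so Corollary~\ref{cor:free}(i) gives $t_1=t$ and $mx=x$. Thus $ft=tm$, and
\[
tm^2=ftm=f^2t=ft=tm.
\]
By the same corollary $m^2=m$. From $mx=x$ and $x\art y$ we now get $my=y$, so $fty=tmy=ty$. Interchanging $x$ and $y$ gives the converse.
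\end{proof}

\begin{Thm}\label{thm:fountain}
If every vertex monoid $M_\alpha$ is left Fountain, then so is the graph product $G$.
\end{Thm}

\begin{proof}
For $x\in M_\alpha$ choose an idempotent $x^+$ with $x\art x^+$ in $M_\alpha$. By Lemma~\ref{lem:tilde}, Proposition~\ref{prop:criterion} applies with $\rho=\widetilde{\mathcal R}$.
\end{proof}

\section{Applications}\label{sec:app}

The opposite of a graph product is the graph product of the opposite monoids, so both theorems have right-handed and two-sided versions. In particular, as observed in \cite{YG}, regular vertex monoids give a graph product that is both left and right abundant. Graphs with no edges, and complete graphs, yield the corresponding statements for free products and restricted direct products.

Unlike $\mathcal R^*$, the relation $\widetilde{\mathcal R}$ may fail to be a left congruence. Yang and Gould ask whether a graph product inherits this property from its vertex monoids \cite[Question 7.8]{YG}. We know of no earlier answer, and close by obtaining one from shortest words. The vertex monoids need not be left Fountain.

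\begin{Thm}\label{thm:congruence}
If $\widetilde{\mathcal R}$ is a left congruence on every $M_\alpha$, then it is a left congruence on $G$.
\end{Thm}

\begin{proof}
Write $g\mathrel{\lambda}h$ if $cg\art ch$ for all $c\in G$. Then $\lambda$ is a left congruence with $\mathcal R^*\subseteq\lambda\subseteq\widetilde{\mathcal R}$, and we must show that $\widetilde{\mathcal R}\subseteq\lambda$. If $x\art y$ in $M_\alpha$ and $c=tm$ with $t\in T_\alpha$ and $m\in M_\alpha$, then $mx\art my$ in $M_\alpha$, so $cx\art cy$ by Lemma~\ref{lem:tilde}. Thus
\begin{equation}\label{eq:lambda}
x\art y\text{ in }M_\alpha\quad\Longrightarrow\quad x\mathrel{\lambda}y.
\end{equation}

Let $g\art h$ in $G$. We may assume that $g=[w]$ and $h=[w']$, where $w$ and $w'$ are $\lambda$-minimal and $|w'|\le|w|$. After shuffling, $w=u\circ x_1\circ\cdots\circ x_k$, where the $x_i\in M_{\alpha_i}$ are the final letters. By Proposition~\ref{prop:minimal}, $a=[u]$ has a left inverse $a'$. We cannot have $x_i\art1_{\alpha_i}$ in $M_{\alpha_i}$, for then \eqref{eq:lambda} would let us move $x_i$ to the end and delete it. So $e_ix_i=x_i$ for some idempotent $e_i\neq1_{\alpha_i}$ of $M_{\alpha_i}$; note that $1_{\alpha_i}\notin e_iM_{\alpha_i}$. The idempotent $ae_1\cdots e_ka'$ is a left identity for $g$, hence for $h$, and so $h\in ae_1\cdots e_kG$.

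We claim that each element of this right ideal is represented by a reduced word
\[
u\circ z_1\circ\cdots\circ z_k\circ v\qquad(z_i\in e_iM_{\alpha_i},\ v\in X^*).
\]
This holds for $ae_1\cdots e_k$. By Lemma~\ref{lem:split}, to multiply a reduced word on the right by a non-identity letter $y$ and keep it reduced, we either append $y$, or replace a final letter $z$ by $zy$, deleting the result if it is an identity. No letter of $u$ is final and no $z_i$ can become an identity, so the claim follows by induction. Applied to $h$, it gives $|w'|=|w|+|v|$ by Proposition~\ref{prop:nf}. Hence $v=\epsilon$ and $h=az_1\cdots z_k$.

Let $d\in M_{\alpha_i}$ be idempotent. The idempotent $ada'$ is a left identity for $g$ exactly when $dx_1\cdots x_k=x_1\cdots x_k$. The product of the $x_j$ with $j\ne i$ lies in $T_{\alpha_i}$ and commutes with every element of $M_{\alpha_i}$, so by Corollary~\ref{cor:free}(i) this happens exactly when $dx_i=x_i$. Likewise, $ada'$ is a left identity for $h$ exactly when $dz_i=z_i$. Therefore $x_i\art z_i$ in $M_{\alpha_i}$ for each $i$. Moving each $x_i$ in turn to the end and replacing it by $z_i$, we conclude from \eqref{eq:lambda} that $g\mathrel{\lambda}h$.
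\end{proof}

\end{document}
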